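\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{corollary}[theorem]{\bf Corollary}
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bQ{\mathbb{Q}}
\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\ev{{\rm ev}}

\title[Flatness and the quantum cohomology of $G/P$]{Flatness characterizes the equivariant quantum cohomology of $G/P$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mare proved that the small quantum product of $G/B$ is the only graded deformation of the cup product which has a flat Dubrovin connection and satisfies a certain quadratic relation. We show that the grading can be omitted, and that if it is kept, the relation only fixes the scale of the quantum parameters. We then treat all flag manifolds $G/P$. Up to rescaling the quantum parameters, the big equivariant quantum product is the only flat graded deformation of the cup product with bounded denominators. No relation and no Gromov-Witten invariant is prescribed. We also determine exactly those $G/P$ for which flatness and the grading characterize the small equivariant product. Examples show that for general $G/P$ one needs the big product, equivariance, and the condition on denominators.
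\end{abstract}

\maketitle

\section{Introduction}

Let $X=G/P$, where $G$ is a simple complex Lie group of adjoint type and $T\subset B\subset P$ are a maximal torus, a Borel subgroup and a proper parabolic subgroup. We write $\Phi$ for the roots, $\alpha_1,\ldots,\alpha_l$ for the simple roots, $\lambda_1,\ldots,\lambda_l$ for the fundamental weights, $W$ for the Weyl group, and $\langle\ ,\ \rangle$ for a $W$-invariant inner product. Let $\Phi_P$ and $W_P$ be the roots and the Weyl group of the Levi factor of $P$, and put
$$I=\{i:\alpha_i\notin\Phi_P\},\qquad \Omega=\Phi^+\setminus\Phi_P,\qquad N=|\Omega|=\dim X.$$
A {\it degree} is a tuple $d=(d_i)_{i\in I}$ of nonnegative integers, viewed as an element of $H_2(X;\bZ)$. Its first Chern number is
$$c_1(d)=\sum_{i\in I}\sum_{\beta\in\Omega}d_i\,\beta(\alpha_i^\vee),$$
which is at least $2$ if $d\neq0$. Each $\alpha\in\Omega$ gives the degree $d(\alpha)=(\lambda_i(\alpha^\vee))_{i\in I}$. The degrees $d(\alpha_i)$, $i\in I$, are called {\it simple}.

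The equivariant cohomology $H=H_T^*(X;\bR)$ is a free module over $\Lambda=\bR[\alpha_1,\ldots,\alpha_l]$, with the Schubert classes $\sigma_v$, $v\in W/W_P$, as a basis. We halve all cohomological degrees, so that $\deg\sigma_v$ is the length $l(v)$. We put $\sigma_i=\sigma_{s_i}$ and $\Lambda_\bZ=\bZ[\alpha_1,\ldots,\alpha_l]$.

Take variables $q_i$ for $i\in I$ and $t_v$ for $l(v)\ge2$. A {\it small product} is a commutative, associative, $\Lambda[[q]]$-bilinear product $\star$ on $H[[q]]$ which has unit $1$ and becomes the cup product at $q=0$. A {\it big product} is defined in the same way on $H[[q,t]]$. A small product is {\it graded} if it respects the grading in which $\deg q^d=c_1(d)$. A big product is {\it graded} if its restriction to $t=0$ is.

Let $\omega_v$ be the matrix of $\sigma_v\star$ in the Schubert basis. With $q_i=e^{t_{s_i}}$, the {\it Dubrovin connection} of $\star$ is $d+\hbar^{-1}\sum_v\omega_v\,dt_v$. The sum is over $l(v)=1$ for a small product, and over $l(v)\geq1$ for a big one. Since the $\omega_v$ commute, the connection is flat exactly when
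\begin{equation}\label{flat}
\partial_u\omega_v=\partial_v\omega_u
\end{equation}
for all $u,v$ in this range. Here $\partial_v=\partial/\partial t_v$, so $\partial_{s_i}=q_i\,\partial/\partial q_i$. We then call $\star$ {\it flat}. These definitions also apply to ordinary cohomology, with $\bR$ in place of $\Lambda$.

The big equivariant quantum product is
\begin{equation}\label{gw}
x\circ y=\sum_{d}\sum_{n\ge0}\frac{q^d}{n!}\,(\ev_0)_*\big(\ev_1^*x\cdot\ev_2^*y\cdot\ev_3^*\tau\cdots\ev_{n+2}^*\tau\big),
\end{equation}
where $\tau=\sum_{l(v)\ge2}t_v\sigma_v$ and the $\ev_k$ are the evaluation maps of $\overline M_{0,n+3}(X,d)$. It is flat and graded (see [Gi], [Fu-Pa]), and at $t=0$ it gives the small quantum product. For $c=(c_i)\in\bR^I$, the substitution $q_i\mapsto c_iq_i$ yields another flat graded product, denoted by $\circ_c$.

For $P=B$, we attach to a small product the class
$$\kappa(\star)=\sum_{i,j=1}^l\langle\alpha_i^\vee,\alpha_j^\vee\rangle\,\sigma_i\star\sigma_j.$$
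Mare [Ma1, Theorem 1.2] proved that a flat graded small product on $H^*(G/B)$ with $\kappa(\star)=\sum_i\langle\alpha_i^\vee,\alpha_i^\vee\rangle q_i$ is the quantum product.\footnote{The unit is not among his hypotheses, but it follows from them. The grading gives $1\star1=1$, so $1\star$ is an idempotent operator congruent to the identity modulo $q$.} His proof goes through the $\mathcal D$-module of the quantum Toda lattice. Our first result shows that either the grading or the relation can be removed.

\begin{theorem}\label{complete}
Let $P=B$. In ordinary as well as in equivariant cohomology:
\begin{itemize}
\item[(a)] two flat small products, graded or not, with $\kappa(\star)=\kappa(\star')$ are equal;
\item[(b)] the flat graded small products are exactly the $\circ_c$, $c\in\bR^l$.
\end{itemize}
\end{theorem}

Our main goal is a characterization valid for every $G/P$. We say that a big product has {\it bounded denominators} if for each $d$ there is an integer $m_d>0$ such that, for all multi-indices $\nu$, the coefficients of $q^dt^\nu/\nu!$ in the matrices $\omega_v$ have entries in $m_d^{-1}\Lambda_\bZ$. For $\circ$ one can take $m_d=1$. Indeed, the moduli spaces in (\ref{gw}) are projective $T$-varieties in which the maps without automorphisms are dense [Fu-Pa].

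\begin{theorem}\label{main}
For every flag manifold $G/P$, the flat graded big products on $H_T^*(G/P)$ with bounded denominators are exactly the $\circ_c$, $c\in\bQ^I$.

If all the vectors $d(\alpha)$, $\alpha\in\Omega$, are primitive, as happens in type $A$, then every flat graded big product is of the form $\circ_c$, $c\in\bR^I$.
\end{theorem}

Thus all genus zero equivariant Gromov-Witten invariants of $G/P$ are determined by these axioms and one nonzero count of lines for each $i\in I$. Even the compatibility of $\star$ with the Poincar\'e pairing is a consequence of the axioms.

Next we find exactly when the variables $t_v$ can be dispensed with. For $d\ne0$, let $f(d)$ be the number of roots $\alpha\in\Omega$ such that $d(\alpha)$ is proportional to $d$.

\begin{theorem}\label{small}
Every flat graded small product on $H^*_T(G/P)$ is of the form $\circ_c$ if and only if
\begin{equation}\label{criterion}
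f(d)<c_1(d)\quad\text{for all degrees } d\neq0.
\end{equation}
\end{theorem}

For flags in $\bC^n$ with successive quotients of dimensions $m_1,\ldots,m_k$, the roots between the blocks $i<j$ have $f=m_im_j$ and $c_1=m_i+2(m_{i+1}+\ldots+m_{j-1})+m_j$. So (\ref{criterion}) reads
$$(m_i-1)(m_j-1)\le2(m_{i+1}+\ldots+m_{j-1}),\qquad i<j.$$
We also obtain a counterpart of the characterization of quantum Giambelli polynomials in [Ma1, Corollary 1.3].

\begin{corollary}\label{giambelli}
Assume (\ref{criterion}). Let $\hat\sigma_v\in H[q]$ be homogeneous of degree $l(v)$, with $\hat\sigma_v\equiv\sigma_v$ modulo $q$. If the matrices of the small quantum multiplications $\sigma_i\circ$ in the basis $\{\hat\sigma_v\}$ satisfy (\ref{flat}), then $\hat\sigma_v=\sigma_v$ for all $v$.
\end{corollary}

Finally, the word for word extension of Mare's theorem to $G/P$ is false, and there are counterexamples of every Picard number.

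\begin{proposition}\label{example}
Let $n\ge2$ and let $X$ be the manifold of isotropic flags $V_1\subset\ldots\subset V_{n-1}$, $\dim V_i=i$, in the orthogonal space $\bC^{2n+1}$. There is a flat graded big product $\star$ on $H_T^*(X)$ whose induced small product on $H^*(X)$ satisfies $\sigma_i\star\sigma_j=\sigma_i\circ\sigma_j$ for all $i,j$, but is not of the form $\circ_c$.
\end{proposition}

{\bf Remarks.} 1. Proposition \ref{example} shows that Theorem \ref{main} fails without the condition on denominators. It also fails for small products, and in ordinary cohomology, even if that condition is kept. Indeed, the product in the proposition is rational and homogeneous with $\deg t_v=1-l(v)$, so after either specialization it has finitely many nonzero coefficients for each $d$. We do not determine all $G/P$ for which Theorem \ref{complete}(b) holds in ordinary cohomology. Condition (\ref{criterion}) is not sufficient there (see section \ref{last}).

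2. Apart from [Ma1] and its periodic variant [Ma2], the closest results we know of are reconstruction theorems. Mihalcea [Mi] showed that the small equivariant product of $G/P$ is determined by the equivariant form of the quantum Chevalley formula of Peterson and of Fulton and Woodward [Fu-Wo]. Hinault, Li, Yu, Zhang and Zhang [HLYZZ] recover the big equivariant theory from the small one. The theorem of Kontsevich and Manin [Ko-Ma] assumes that the cohomology is generated by divisors. In all of these, quantum multiplication by divisors is an input, whereas in Theorem \ref{main} it is forced by the axioms. Kresch [Kr] studied non-geometric solutions of the WDVV equations in ordinary cohomology. He found, for instance, that the geometric solution for $Gr(2,5)$ lies in a two-parameter family.

3. We compare two products one degree at a time, as in [Ko-Ma]. As in [Mi] and [HLYZZ], we use that divisors separate the $T$-fixed points. The two main steps are to show that the first difference between two products is supported on $T$-stable curves (Lemma \ref{local}), and that this is possible only in a simple degree (Proposition \ref{rigid}). The root count which opens the proof of Lemma \ref{bound} is the one behind the known inequality $l(s_\alpha W_P)\le c_1(d(\alpha))-1$; see Buch and Mihalcea [Bu-Mi].

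\section{Comparing flat products}\label{compare}

In this section we set up the comparison and prove Theorem \ref{complete}.

The $T$-fixed points of $X$ are indexed by $W/W_P$. We use the same letter for a coset and a representative, $e$ for the trivial coset, and $x(u)\in\Lambda$ for the restriction of $x\in H$ to $u$. We need the following standard facts (see [Br], [Go-Ko-Ma]).
\begin{itemize}
\item[(L1)] Restriction to the fixed points is injective, and it is an isomorphism over the fraction field of $\Lambda$. We have $H=\Lambda\otimes_{\Lambda^W}\Lambda^{W_P}$, with $(a\otimes b)(u)=a\,u(b)$. Moreover $\sigma_i(u)=\lambda_i-u\lambda_i$, and $\sigma_v(u)\in\Lambda_\bZ$ for all $v$.
\item[(L2)] The class $[u]$ of the point $u$ is a $\Lambda_\bZ$-combination of Schubert classes. It vanishes at the other fixed points, and its value at $u$ is $E_u=\pm\prod_{\beta\in\Omega}u\beta$.
\item[(L3)] For $\beta\in\Omega$, the root $u\beta$ divides $x(u)-x(us_\beta)$.
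\end{itemize}
The weight $\lambda=\sum_{i\in I}\lambda_i$ has stabilizer $W_P$, so the classes $\sigma_i$ separate the fixed points.

By an {\it operator} we mean a $\Lambda$-linear endomorphism of $H$. An operator $\Theta$ has {\it entries} $\Theta_{uw}$ in the fraction field of $\Lambda$, defined by $(\Theta x)(u)=\sum_w\Theta_{uw}x(w)$. Thus $(\Theta[w])(u)=\Theta_{uw}E_w$. Let $a_x$ be the cup product with $x$, and $a_i=a_{\sigma_i}$. Then
\begin{equation}\label{cyclic}
\text{an operator which commutes with all $a_i$ and kills $1$ is zero,}
\end{equation}
because such an operator is diagonal. Statement (\ref{cyclic}) is also true in $H^*(G/B)$, which is generated by the $\sigma_i$. The next lemma is valid in both settings.

Two products {\it agree below} $d$ if their coefficients of $q^{d'}$ coincide for all $d'\neq d$ with $d'\le d$ componentwise.

\begin{lemma}\label{discrepancy}
Let $\star,\star'$ be flat products, both small or both big, which agree below $d\ne0$. For $x\in H$, let $D_x$ be the coefficient of $q^d$ in $(x\star)-(x\star')$. There is an operator $\Theta$ (a power series in $t$, in the big case) such that
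\begin{equation}\label{basic}
D_{\sigma_i}=d_i\Theta,\qquad \Theta(1)=0,\qquad [a_i,D_x]=d_i[a_x,\Theta].
\end{equation}
It commutes with $\sum b_ia_i$ whenever $\sum b_id_i=0$. In the big case, $D_{\sigma_v}=\partial_v\Theta$ for $l(v)\ge2$. If $\Theta=0$, then $D_x=0$ for all $x$.
\end{lemma}

\begin{proof}
Choose $j$ with $d_j\ne0$ and put $\Theta=D_{\sigma_j}/d_j$. By (\ref{flat}) we have $d_jD_{\sigma_i}=d_iD_{\sigma_j}$ and, in the big case, $d_jD_{\sigma_v}=\partial_vD_{\sigma_j}$. Both products have unit $1$, so $D_x(1)=0$. The coefficient of $q^d$ in the identity $[\sigma_i\star,x\star]-[\sigma_i\star',x\star']=0$ gives
$$[a_i,D_x]+[D_{\sigma_i},a_x]=0.$$
This proves (\ref{basic}). For $x=\sigma_j$ we get $d_j[a_i,\Theta]=d_i[a_j,\Theta]$, which gives the assertion about $\sum b_ia_i$. The last assertion follows from (\ref{cyclic}).
\end{proof}

We call $\Theta$ the {\it discrepancy} of $\star$ and $\star'$ in degree $d$. By induction on $\sum d_i$, two flat products are equal if their discrepancy vanishes in every degree below which they agree.

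\begin{lemma}\label{chi}
In equivariant cohomology, suppose that the discrepancy has an entry $\Theta_{uw}\ne0$ with $u\ne w$. There is a nonzero linear form $\chi\in\Lambda_\bZ\otimes\bQ$ such that $\sigma_i(u)-\sigma_i(w)=d_i\chi$ for all $i\in I$, and
\begin{equation}\label{entry}
\chi\cdot(D_x)_{uw}=(x(u)-x(w))\,\Theta_{uw},\qquad x\in H.
\end{equation}
If $\chi$ is proportional to a root, then there are $\alpha\in\Omega$ and a rational number $k>0$ with
$$w=us_\alpha,\qquad d=k\,d(\alpha),\qquad \chi=-u\alpha/k.$$
\end{lemma}

\begin{proof}
The $(u,w)$ entry of $d_j[a_i,\Theta]=d_i[a_j,\Theta]$ shows that $\chi$ exists. It is nonzero because the $\sigma_i$ separate $u$ and $w$. Equation (\ref{entry}) is the $(u,w)$ entry of the last identity in (\ref{basic}).

If $\chi$ is proportional to the root $\gamma$, then $w\lambda-u\lambda$ is a nonzero multiple of $\gamma$. Since $w\lambda$ and $u\lambda$ have the same length, $w\lambda=s_\gamma u\lambda$. Hence $w=us_\alpha$ with $\alpha=\pm u^{-1}\gamma\in\Omega$. The rest follows from $d_i\chi=w\lambda_i-u\lambda_i=-\lambda_i(\alpha^\vee)u\alpha$.
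\end{proof}

\noindent{\it Proof of Theorem \ref{complete}.} (a) Suppose that $\star$ and $\star'$ agree below $d$, and let $\Theta$ be the discrepancy. Put $g_{ij}=\langle\alpha_i^\vee,\alpha_j^\vee\rangle$ and
$$z=\sum_{i,j}g_{ij}d_i\sigma_j,\qquad U=\Big\{\sum b_i\sigma_i:\ b_i\in\bR,\ \sum b_id_i=0\Big\}.$$
The coefficient of $q^d$ in $\kappa(\star)-\kappa(\star')$ is $\Theta(z)$, so $\Theta(z)=0$. Let $C$ be the subalgebra generated by $U$ over the coefficient ring. By Lemma \ref{discrepancy}, $\Theta$ is $C$-linear and kills $1$. So it vanishes on $C+Cz$.

Since $\sum g_{ij}d_id_j>0$, the space $U$ and the class $z$ span all the $\sigma_i$. For the same reason, $z^2$ has nonzero coefficient when the quadratic form $\sum g_{ij}\sigma_i\sigma_j$ is written in terms of $z$ and a basis of $U$. The $W$-invariance of $\sum g_{ij}\lambda_i\lambda_j$ shows that this quadratic form equals $2\sum g_{ij}\lambda_i\sigma_j$ in equivariant cohomology, and $0$ in ordinary cohomology. Hence $z^2\in C+Cz$. Thus $C+Cz$ is a subalgebra containing all the $\sigma_i$, so it is the whole ring, and $\Theta=0$.

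(b) By the grading, $\sigma_i\star\sigma_j=\sigma_i\sigma_j+\sum_kc_{ij}^kq_k$ with $c_{ij}^k\in\bR$. Flatness gives $c_{ij}^kq_k=c_{kj}^iq_i$, so $c_{ij}^k=0$ unless $k=i$. By commutativity, $c_{ij}^k=0$ unless $k=j$. Therefore
$$\sigma_i\star\sigma_j=\sigma_i\sigma_j+\delta_{ij}c_iq_i$$
for some $c_i\in\bR$. For the quantum product all $c_i$ equal $1$ (see [Ma1, section 1]). So $\kappa(\star)=\kappa(\circ_c)$, and (a) applies. \qed

\section{Operators supported on $T$-stable curves}

For a degree $d\neq0$, put
$$\Gamma_d=\{\alpha\in\Omega:\ d\in\bZ_{>0}\,d(\alpha)\},\qquad S_d=\{e\}\cup\{s_\alpha:\alpha\in\Gamma_d\}\subset W/W_P.$$
Both sets are stable under $W_P$. The {\it support} of a class is the set of fixed points where it does not vanish.

\begin{lemma}\label{bound}
Let $y\in H$ be nonzero and homogeneous, with support in $S_d$. Then
$$\deg y\ge N+1-c_1(d).$$
If equality holds, then $d$ is simple, $y(e)\ne0$, and $y$ is determined by $d$ up to a real factor.
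\end{lemma}

\begin{proof}
{\it The inequality.} For $\alpha\in\Omega$, let $R(\alpha)=\{\beta\in\Omega:s_\alpha\beta\notin\Omega\}$. The reflection $s_\alpha$ permutes $\Omega\setminus R(\alpha)$ and changes the sign of $\beta(\alpha^\vee)$. Hence $c_1(d(\alpha))=\sum_{\beta\in R(\alpha)}\beta(\alpha^\vee)$. For $\beta\in R(\alpha)$ we have $\langle\lambda,s_\alpha\beta\rangle\le0<\langle\lambda,\beta\rangle$, so $\beta(\alpha^\vee)\ge1$. The root $\alpha\in R(\alpha)$ contributes $2$. Therefore
\begin{equation}\label{count}
|R(\alpha)|\le c_1(d(\alpha))-1.
\end{equation}

Choose $u$ in the support of $y$ such that $\lambda-u\lambda$ has maximal height. If $u=e$, the support is $\{e\}$, and (L3) gives $\deg y\ge N>N+1-c_1(d)$. Otherwise $u=s_\alpha$ with $\alpha\in\Gamma_d$. For $\beta\in\Omega$ we have
$$\lambda-s_\alpha s_\beta\lambda=(\lambda-s_\alpha\lambda)+\lambda(\beta^\vee)\,s_\alpha\beta.$$
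By maximality,
$$A:=\{\beta\in\Omega:y(s_\alpha s_\beta)\ne0\}\ \subset\ \{\beta\in\Omega:s_\alpha\beta<0\}\ \subset\ R(\alpha).$$
By (L3), $y(s_\alpha)$ is divisible by the pairwise non-proportional roots $s_\alpha\beta$, $\beta\in\Omega\setminus A$. So
$$\deg y\ge N-|A|\ge N+1-c_1(d(\alpha))\ge N+1-c_1(d).$$

Assume from now on that equality holds. Then $d=d(\alpha)$ and:
\begin{itemize}
\item[(i)] $\beta(\alpha^\vee)=1$ for all $\beta\in R(\alpha)\setminus\{\alpha\}$;
\item[(ii)] $s_\alpha s_\beta\in S_d$ for all $\beta\in R(\alpha)$;
\item[(iii)] $s_\alpha\beta<0$ for all $\beta\in R(\alpha)$;
\item[(iv)] $y(s_\alpha)$ is a nonzero real multiple of $\prod_{\beta\in\Omega\setminus R(\alpha)}s_\alpha\beta$.
\end{itemize}
Also $\alpha\in R(\alpha)=A$, which means that $y(e)\ne0$.

\smallskip
{\it The degree is simple.} Let $\theta$ be a root of least height in $W_P\alpha$. Then $d(\theta)=d$, and $\theta$ also satisfies (i) and (ii), since $W_P$ preserves $\Omega$ and $S_d$. Choose $j$ with $\alpha_j(\theta^\vee)>0$. By the minimality of $\theta$ we have $j\in I$. If $\theta=\alpha_j$, then $d$ is simple, so assume $\theta\ne\alpha_j$.

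Any root of the form $\alpha_j-m\theta$ with $m>0$ is then negative. In particular $s_\theta\alpha_j<0$. So $\alpha_j\in R(\theta)$, and $\alpha_j(\theta^\vee)=1$ by (i). It follows that
$$\lambda_i-s_\theta s_j\lambda_i=d_i\theta+\delta_{ij}(\alpha_j-\theta),\qquad i\in I.$$
For $i=j$ this is not a multiple of $\theta$, so the coset $s_\theta s_j$ is not $e$. By (ii), it equals $s_\gamma$ for some $\gamma\in\Omega$ with $d=k\,d(\gamma)$, $k\in\bZ_{>0}$. Thus
\begin{equation}\label{triangle}
d_i\theta+\delta_{ij}(\alpha_j-\theta)=(d_i/k)\,\gamma,\qquad i\in I.
\end{equation}
The case $i=j$ shows that $d_j>0$ and $\gamma\ne\theta$. The other cases then show that $d_i=0$ for $i\ne j$. Evaluating the case $i=j$ on $\theta^\vee$, we get
$$2d_j-1=(d_j/k)\,\gamma(\theta^\vee).$$
The integer $d_j/k$ divides both $d_j$ and $2d_j-1$, so it is $1$. Hence $\gamma(\theta^\vee)=2d_j-1$, and (\ref{triangle}) gives $s_\theta\gamma=\alpha_j-d_j\theta<0$. So $\gamma\in R(\theta)\setminus\{\theta\}$, and (i) gives $d_j=1$. Therefore $d=d(\alpha_j)$.

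\smallskip
{\it Uniqueness.} We show that at most one $\alpha\in\Omega$ with $d(\alpha)=d$ satisfies (i) and (iii). Such a root is dominant for $\Phi_P$. Indeed, if $\delta\in\Phi_P$ is positive and $\delta(\alpha^\vee)<0$, then $\beta=s_\alpha\delta$ lies in $R(\alpha)$ and violates (iii).

Suppose that $\alpha\ne\alpha'$ are two such roots, with $|\alpha'|\ge|\alpha|$. Their coroots have the same nonzero component orthogonal to $\Phi_P$, and their components in the span of $\Phi_P$ are dominant. So $\langle\alpha,\alpha'\rangle>0$, and hence $\alpha(\alpha'^\vee)=1$. Then $s_\alpha\alpha'^\vee=\alpha'^\vee-\alpha^\vee$ is killed by all $\lambda_i$, $i\in I$. Thus $s_\alpha\alpha'\in\Phi_P$ and $\alpha'\in R(\alpha)$. By (i) the two roots have the same length, and by (iii) $\alpha'-\alpha$ is a negative root. We may now exchange them and find that $\alpha-\alpha'$ is negative too, a contradiction.

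So $\alpha$ depends only on $d$. By (iv), the linear map $y\mapsto y(s_\alpha)$ embeds the space of classes of degree $N+1-c_1(d)$ with support in $S_d$ into a line.
\end{proof}

Call an operator {\it $d$-local} if its $(u,w)$ entry vanishes unless $w=u$ or $w=us_\alpha$ with $\alpha\in\Gamma_d$. This relation between cosets is well defined, symmetric, and invariant under $W$. Let $\mathcal V_d$ be the real vector space of $d$-local operators of degree $1-c_1(d)$.

\begin{proposition}\label{rigid}
If $d$ is not simple, then $\mathcal V_d=0$. If $d$ is simple, then $\dim\mathcal V_d\le1$, and every nonzero $\Theta\in\mathcal V_d$ has $\Theta_{ee}\ne0$.
\end{proposition}

\begin{proof}
The group $W$ acts on $H$ through the first factor in (L1), that is, $(vx)(u)=v(x(v^{-1}u))$. Let $\Theta\ne0$ be $d$-local and homogeneous. Then $\Theta[w]\ne0$ for some $w$. The class $w^{-1}(\Theta[w])$ has degree $N+\deg\Theta$ and support in $S_d$. By Lemma \ref{bound}, $\deg\Theta\ge1-c_1(d)$, and equality forces $d$ to be simple.

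Now let $\Theta\in\mathcal V_d$ and let $\beta$ be a root. We apply a divided difference in the equivariant parameters, as in [Br]. A homogeneous basis of $\Lambda^{W_P}$ over $\Lambda^W$ gives a $W$-invariant basis of $H$. In this basis, the matrix of $s_\beta\Theta s_\beta$ is obtained by applying $s_\beta$ to the matrix of $\Theta$. So $(\Theta-s_\beta\Theta s_\beta)/\beta$ is an operator. It is $d$-local of degree $-c_1(d)$, hence zero by the previous paragraph.

Thus $\Theta$ commutes with $W$, and $\Theta[w]=w(\Theta[e])$ for all $w$. So $\Theta$ is determined by $\Theta[e]$, and Lemma \ref{bound} applied to this class completes the proof.
\end{proof}

\section{The big quantum product of $G/P$}\label{big}

We now show that flatness in the directions $t_v$ makes the discrepancy $d$-local.

\begin{lemma}\label{local}
Let $\star,\star'$ be flat graded big products on $H$ which agree below $d\ne0$, and let $\Theta(t)$ be their discrepancy. Assume that both have bounded denominators, or that all $d(\alpha)$ are primitive. Then $\Theta(0)\in\mathcal V_d$. If $\Theta(0)=0$, then $\Theta(t)=0$.
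\end{lemma}

\begin{proof}
By the grading, $\Theta(0)$ has degree $1-c_1(d)$. Let $u\ne w$ be such that $\Theta_{uw}(t)\ne0$. Take $\chi$ as in Lemma \ref{chi} and put
$$p_v=\frac{\sigma_v(u)-\sigma_v(w)}{\chi}.$$
For $l(v)\ge2$, equation (\ref{entry}) says that $\partial_v\Theta_{uw}=p_v\Theta_{uw}$. Hence
\begin{equation}\label{exp}
\Theta_{uw}(t)=\Theta_{uw}(0)\exp\Big(\sum_{l(v)\ge2}p_vt_v\Big),
\end{equation}
and in particular $\Theta_{uw}(0)\ne0$. So if $\Theta(0)=0$, then $\Theta(t)$ is diagonal. It also kills $1$, so it is zero.

Keep $u,w$ as above, and let $b=\Theta_{uw}(0)E_w\ne0$. By (\ref{exp}), for $l(v)\ge2$ and all $n\ge0$,
\begin{equation}\label{powers}
p_v^n\,b=\big((\partial_v^n\Theta)(0)[w]\big)(u)\in\Lambda.
\end{equation}
Since $\Lambda$ is a unique factorization domain, $p_v\in\Lambda$. This is also true for $l(v)\le1$, because $p_e=0$ and $p_{s_i}=d_i$. Expanding $[u]$ in the Schubert basis, we find that $E_u/\chi\in\Lambda$. So $\chi$ is proportional to a root. By Lemma \ref{chi}, $w=us_\alpha$, $d=k\,d(\alpha)$ and $\chi=-u\alpha/k$, with $\alpha\in\Omega$ and $k\in\bQ_{>0}$.

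It remains to prove that $k$ is an integer. This is clear if $d(\alpha)$ is primitive. Suppose that both products have bounded denominators. By (L1) and (L2), the elements (\ref{powers}) then lie in $m^{-1}\Lambda_\bZ$, for an integer $m$ independent of $n$. The ring $\Lambda_\bZ$ is also a unique factorization domain, so $p_v\in\Lambda_\bZ$ for all $v$. By (L2),
$$E_u/\chi=\pm k\prod_{\beta\in\Omega\setminus\{\alpha\}}u\beta\ \in\ \Lambda_\bZ.$$
Every root is a primitive vector of the root lattice. By Gauss's lemma, the product above is a primitive polynomial. Hence $k\in\bZ$.
\end{proof}

Any two products agree below a simple degree. Let $B_i$ be the discrepancy of $\circ$ and the cup product in degree $d(\alpha_i)$, evaluated at $t=0$. It is the coefficient of $q_i$ in the small quantum multiplication by $\sigma_i$.

\begin{lemma}\label{lines}
The operator $B_i$ is nonzero and spans $\mathcal V_{d(\alpha_i)}$.
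\end{lemma}

\begin{proof}
By Lemma \ref{local} and Proposition \ref{rigid}, it suffices to show that $B_i\ne0$. By the divisor axiom, $B_i=(\ev_0)_*\ev_1^*$ on $\overline M_{0,2}(X,d(\alpha_i))$. The curves of degree $d(\alpha_i)$ are lines in the projective embedding given by $\lambda$, and the $i$-th Schubert curve is one of them. Two distinct points lie on at most one line, so $(\ev_0,\ev_1)$ is injective on a dense open set. Hence $B_i$ is the correspondence defined by a nonzero effective cycle in $X\times X$, and it is not zero.
\end{proof}

\noindent{\it Proof of Theorem \ref{main}.} The products $\circ_c$ are flat and graded, and they have bounded denominators if $c\in\bQ^I$.

Conversely, let $\star$ be as in either part of the theorem. Apply Lemma \ref{local} to $\star$ and the cup product in degree $d(\alpha_i)$. By Lemma \ref{lines}, the coefficient of $q_i$ in $\sigma_i\star$ at $t=0$ is $c_iB_i$ for some $c_i\in\bR$. If $\star$ has bounded denominators, then $c_i\in\bQ$. So in both cases Lemma \ref{local} applies to $\star$ and $\circ_c$.

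Suppose that these two products agree below $d$, and let $\Theta$ be their discrepancy. If $d$ is simple, $\Theta(0)=0$ by the choice of $c$. If not, $\Theta(0)\in\mathcal V_d=0$. In both cases $\Theta(t)=0$. Hence $\star=\circ_c$. \qed

\section{The small quantum product of $G/P$}

Fix $d\ne0$. Let $\Omega_d$ be the set of $\alpha\in\Omega$ with $d(\alpha)$ proportional to $d$, so that $f(d)=|\Omega_d|$. Let $W_d\subset W$ be the pointwise stabilizer of
$$d^\perp=\Big\{\sum_{i\in I} b_i\lambda_i:\sum b_id_i=0\Big\}.$$
It is the Weyl group of the root system $\Phi_d=\Phi_P\cup\Omega_d\cup(-\Omega_d)$, and it is conjugate to a standard parabolic subgroup.

\begin{lemma}\label{localsmall}
Assume (\ref{criterion}). If two flat graded small products on $H$ agree below $d$, then their discrepancy $\Theta$ lies in $\mathcal V_d$.
\end{lemma}

\begin{proof}
The operator $\Theta$ has degree $1-c_1(d)$. Take any $w$ with $y=\Theta[w]\ne0$, and put $f=f(d)$. We must show that $y$ has support in $wS_d$.

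By Lemma \ref{chi}, the support of $y$ lies in $F=wW_d/W_P$. For $u\in F$ and $\beta\in\Omega\setminus\Omega_d$, the point $us_\beta$ is not in $F$. By (L3), $y(u)$ is divisible by $\prod_{\beta\in\Omega\setminus\Omega_d}u\beta$. Hence $N+1-c_1(d)\ge N-f$. Now apply (\ref{criterion}) to the primitive degree proportional to $d$. It follows that $d$ is primitive, that
\begin{equation}\label{border}
c_1(d)=f+1,
\end{equation}
and that each $y(u)$ is a real multiple of the product above.

In particular, if $y(u)\ne0$ and $\alpha\in\Omega_d$, then $u\alpha$ does not divide $y(u)$, and so $y(us_\alpha)\ne0$. The support of $y$ is therefore all of $F$. Let $u\in F$, $u\ne w$. Equation (\ref{entry}) for $x=[u]$, multiplied by $E_w$, shows that $\chi$ divides $E_u\,y(u)$. This is a nonzero multiple of a product of roots, so $\chi$ is proportional to a root. By Lemma \ref{chi}, $u=ws_\alpha$ for some $\alpha\in\Omega_d$. Thus
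$$F=\{w\}\cup\{ws_\alpha:\alpha\in\Omega_d\},\qquad |F|=f+1.$$

It remains to show that $d(\alpha)=d$ for all $\alpha\in\Omega_d$. The positive system $\Phi_d\cap\Phi^+$ has exactly one simple root $\alpha_0$ outside $\Phi_P$. The coroot lattice of $\Phi_d$ is a direct summand of that of $\Phi$, so $d(\alpha_0)$ is primitive, that is, $d(\alpha_0)=d$. The pair $(\Phi_d,\Phi_P)$ defines a flag manifold $Y$ of dimension $f$ and Picard number one, with $f+1$ fixed points. Let $\rho,\rho_d,\rho_P$ be the half sums of the positive roots of $\Phi,\Phi_d,\Phi_P$. The Fano index of $Y$ is $\iota=(2\rho_d-2\rho_P)(\alpha_0^\vee)$, while $c_1(d)=(2\rho-2\rho_P)(\alpha_0^\vee)$. By (\ref{border}),
$$\iota\equiv f+1\pmod 2.$$

The flag manifolds with exactly one Schubert class in each dimension are well known. They are the projective spaces (in types $A$ and $C$), the quadrics of odd dimension $f\ge3$, for which $\iota=f$, and the adjoint variety of $G_2$, for which $f=5$ and $\iota=3$. The congruence leaves only the projective spaces. For these the fundamental weight attached to $\alpha_0$ is minuscule, so $d(\alpha)=d(\alpha_0)=d$ for all $\alpha\in\Omega_d$.
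\end{proof}

\noindent{\it Proof of Theorem \ref{small}.} If (\ref{criterion}) holds, the proof of Theorem \ref{main} applies to small products, with Lemma \ref{localsmall} in place of Lemma \ref{local}.

Conversely, suppose that $f=f(d)\ge c_1(d)$ for some $d\neq0$. Then $f\ge2$. For $b\in\Lambda^{W_P}$, put
$$\Delta b=\sum_{v\in W_d/W_P}v\Big(b\Big/\prod_{\alpha\in\Omega_d}\alpha\Big).$$
Multiplying by the product of all positive roots of $\Phi_d$ gives a $W_d$-antiinvariant polynomial. So $\Delta b$ is a $W_d$-invariant polynomial. The map $\Delta$ is $\Lambda^{W_d}$-linear of degree $-f$, and by (L1) it extends to an operator on $H$. This operator kills $1$ and all $\sigma_i$, satisfies $\Delta^2=0$, and commutes with $\sum b_ia_i$ whenever $\sum b_id_i=0$. Its entry $\Delta_{uw}$ is nonzero for every $w\in uW_d/W_P$, so it is not diagonal.

Put $M=\alpha_1^{f-c_1(d)}\Delta$ and $g=1+q^dM$, so that $g^{-1}=1-q^dM$. The formula
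$$x\star y=g^{-1}(gx\cdot gy)$$
defines a graded small product, and
$$\sigma_i\star\ =g^{-1}a_ig=a_i+q^d[a_i,M]-q^{2d}M[a_i,M].$$
By the commutation property of $\Delta$, we have $[a_i,M]=d_iM'$ for an operator $M'$ independent of $i$. So (\ref{flat}) holds. Also $M'\ne0$, because $M$ is not diagonal. Hence $\star$ is flat and differs from the cup product.

Suppose that $\star=\circ_c$. The coefficient of $q_i$ in $\sigma_i\star$ is $0$ or $[a_i,M]$, and in either case its diagonal entries vanish. It is also equal to $c_iB_i$, and $(B_i)_{ee}\ne0$ by Lemma \ref{lines} and Proposition \ref{rigid}. So $c=0$ and $\star$ is the cup product, a contradiction. \qed

\medskip
\noindent{\it Proof of Corollary \ref{giambelli}.} Let $g$ be the $\Lambda[q]$-linear automorphism with $g\sigma_v=\hat\sigma_v$. For degree reasons it fixes $1$ and the $\sigma_i$. So $x\star y=g^{-1}(gx\circ gy)$ is a flat graded small product, and $\star=\circ_c$ by Theorem \ref{small}. If $g_i$ is the coefficient of $q_i$ in $g$, then $B_i+[a_i,g_i]=c_iB_i$. The $(e,e)$ entry gives $c_i=1$. Thus $g$ commutes with all $\sigma_i\circ$. A nonzero coefficient of $g-1$ of lowest order in $q$ would commute with all $a_i$ and kill $1$, contrary to (\ref{cyclic}). Hence $g=1$. \qed

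\section{Flat products on isotropic flag manifolds}\label{last}

Our counterexamples come from the fact that the root systems $B_n$ and $C_n$ have the same Weyl group.

We use the Euler twisted quantum product (see [Gi], [Ir-Ma-Mi]). Let $\mathcal E$ be a globally generated equivariant vector bundle on a flag manifold $X'$. On the space of stable maps $\varphi:C\to X'$ of degree $d$, the sections of $\varphi^*\mathcal E$ which vanish at the $0$-th marked point form a vector bundle $\mathcal E'$ of rank $\int_dc_1(\mathcal E)$. Inserting the Euler class of $\mathcal E'$ in (\ref{gw}) defines a flat big product. It is graded with respect to $\deg q^d=\int_d(c_1(X')-c_1(\mathcal E))$.

\medskip
\noindent{\it Proof of Proposition \ref{example}.} Let $X'$ be the manifold of isotropic flags $V_1\subset\ldots\subset V_{n-1}$ in the symplectic space $\bC^{2n}$, and let $\mathcal E=V_{n-1}^*$. In the usual coordinates $\varepsilon_1,\ldots,\varepsilon_n$, the groups $W$ and $W_P$ are the same for $X$ and $X'$, and so are the weights $\lambda_i=\varepsilon_1+\ldots+\varepsilon_i$, $i<n$. By (L1), $H_T^*(X)$ and $H_T^*(X')$ are the same graded $\Lambda$-algebra, with the same classes $\sigma_i$. The first Chern classes of $X$, $X'$ and $\mathcal E$ correspond to the weights
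$$\sum_{i<n}(2n-2i+1)\varepsilon_i,\qquad\sum_{i<n}(2n-2i+2)\varepsilon_i,\qquad\sum_{i<n}\varepsilon_i.$$
So $c_1(X)=c_1(X')-c_1(\mathcal E)$, and the twisted product of $(X',\mathcal E)$ is a flat graded big product $\star$ on $H_T^*(X)$. We now set $t=0$ and pass to ordinary cohomology.

We have $\deg q_i=2$ for $i\le n-2$, and $\deg q_{n-1}=3$. As in the proof of Theorem \ref{complete}(b), the only possible quantum term of $\sigma_i\star\sigma_j$ or $\sigma_i\circ\sigma_j$ is a multiple of $q_i$, for $i=j\le n-2$. For such $i$, the curves of degree $d(\alpha_i)$ in $X$ and in $X'$ are the fibres of a $\bP^1$-bundle, and $\mathcal E'$ has rank zero. So the multiple is $1$ for both products, and $\sigma_i\star\sigma_j=\sigma_i\circ\sigma_j$.

Let $\Theta$ be the coefficient of $q_{n-1}$ in $\sigma_{n-1}\star$. By the divisor axiom,
$$\Theta(x)=(\ev_0)_*\big(\ev_1^*x\cdot c_1(\mathcal E')\big)\quad\text{on }\overline M_{0,2}(X',d(\alpha_{n-1})).$$
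The curves of this degree are the lines in the fibres $\bP^3$ of the map which forgets $V_{n-1}$. On such a fibre $\mathcal E\simeq\mathcal O(1)\oplus\mathcal O^{n-2}$; let $h$ be its hyperplane class. Evaluation at the other marked point maps $\mathcal E'$ to $\ev_1^*\mathcal O(1)$, and this is an isomorphism away from the divisor where $\ev_0=\ev_1$. That divisor is contracted by the birational map $(\ev_0,\ev_1)$ onto $\bP^3\times\bP^3$. Hence $\Theta$ sends the pushforward of $x\in H^*(\bP^3)$ to $\int_{\bP^3}hx$ times the class of the fibre. So $\Theta$ kills the class of a point, but not the class of a line in the fibre.

On the other hand, $B_{n-1}$ sends the class of a point of $X$ to the class of the surface swept out by the lines of degree $d(\alpha_{n-1})$ through it, which is not zero. So $\Theta$ is not a multiple of $B_{n-1}$, and $\star$ is not of the form $\circ_c$. \qed

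\medskip
{\bf Remark.} Equivariance is also needed in Theorem \ref{small}. The manifold $X$ of flags $V_1\subset V_2\subset\bC^4$ satisfies (\ref{criterion}). Let $\pi:X\to Gr(2,4)$ be the projection. Let $\phi$ be the linear map of $H^*(Gr(2,4))$ which fixes the powers of the hyperplane class and changes the sign of the primitive middle class. The operators $\omega_1=a_1+q_1\pi^*\phi\,\pi_*$ and $\omega_2=a_2$ commute, satisfy (\ref{flat}), and send $1$ to $\sigma_1$ and $\sigma_2$. Since $H^*(X)$ is generated by divisors, $1$ is a cyclic vector for them, so they define a flat graded small product on $H^*(X)$. It is not of the form $\circ_c$, because $B_1=\pi^*\pi_*$ and $\phi$ is not a scalar.

\end{document}
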